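# A Short Proof of the Optimality of Cost and Prediction Elicitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal buys observations from agents whose costs and efforts she cannot see. Luo, Shah, Huang, and Walrand (2016) proposed the mechanism COPE for this problem and stated its optimality for linear, quadratic, and general costs. We give one short proof for all three settings. Incentive compatibility follows because the price of each unit of effort lies between the agent's marginal cost and his marginal reward. Optimality follows from a single misreport per type, obtained by rescaling the type's quantile. The proof uses no envelope theorem and never differentiates an effort rule, a payment rule, or an equilibrium payoff. It also needs weaker hypotheses than the original general theorem.

## 1. Introduction

### 1.1 Background and Motivations

A principal ("she") who pays for predictions faces three incentive problems at once. An agent ("he") can misstate his cost, exert an effort other than the one requested, and distort what he observes. Luo et al. (2016) address all three with COPE (COst and Prediction Elicitation), which pays each agent a base amount adjusted by a multiple of his prediction error. Their main result, Theorem 3 of their paper, says that COPE is truthful and optimal for the principal under a monotonicity condition. Their Theorems 1 and 2 treat two Gaussian examples.

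A proof must overcome two difficulties. First, the deviations interact: an agent who lies about his cost will generally change his effort too. Second, COPE must be compared with every feasible mechanism, including those whose effort rules are discontinuous or unbounded. We resolve each difficulty with one elementary inequality.

### 1.2 Results and Contributions

- *Joint deviations*: We write COPE's base payment as a sum of prices for successive units of effort. A two-sided bound on these prices excludes all joint deviations at once (Lemma 1). Jumps and flat parts of the effort rule need no separate treatment.

- *Optimality*: We bound the payments of an arbitrary mechanism by letting the type at quantile $\lambda v$ imitate the type at quantile $v$ (Lemma 2). The only limit theorem involved is Fatou's lemma.

- *One proof for three theorems*: We require only that the weight on an agent's error be nonincreasing in his reported cost. This follows from the condition of the original general theorem. It also holds in both Gaussian examples, where that condition can fail.

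- *A correction*: The closed form printed for the base payment under linear costs is incorrect. We prove that case for the integral formula used in the original appendix, and give its correct closed form.

Section 2 discusses earlier work, Section 3 sets up the model, Section 4 states the theorems, and Section 5 concludes. The Appendix contains complete proofs.

## 2. Related Work

Luo et al. (2016) prove their three theorems separately. Each proof differentiates the agent's payoff in his report and characterizes feasible mechanisms through the envelope theorem. The quadratic and general cases also use a Hessian calculation and implicit differentiation of the effort rule. We use none of their lemmas.

The closest earlier work is on linear incentive contracts (Laffont and Tirole 1986, 1987; McAfee and McMillan 1987), and it suggests the shortest other proof that we know. One first treats effort as observable, derives information rents from the envelope theorem (Myerson 1981; Milgrom and Segal 2002), and verifies truthfulness. One then shows that the resulting payment is convex in performance and replaces it by its tangents. Castro-Pires et al. (2024) develop a general method for separating adverse selection from moral hazard, and Wang et al. (2026) study linear payments when the seller also exerts effort.

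The tangent idea and the role of a monotone slope belong to this literature. To apply it here in full generality, one must justify the envelope formula for unbounded efforts, and handle jumps, bunching, and efforts that are never recommended. In our proof, one pointwise inequality replaces both the truthfulness check and the convexity argument, and the envelope formula is not needed.

Other ingredients also have precedents. Pricing each unit at the margin of a cutoff type comes from nonlinear pricing (Goldman et al. 1984; Wilson 1993; Nöldeke and Samuelson 2004). The bound in Lemma 2 is Myerson's virtual-cost bound, and only its derivation is at issue here. Quantiles are used to study it by Bulow and Roberts (1989), and Bergemann et al. (2017) bound auction revenue using a restricted family of deviations. Lemma 3 is the standard exchange argument of monotone comparative statics (Topkis 1978).

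## 3. Problem Setting

### 3.1 System Model

We use the model of Luo et al. (2016). The principal wants to predict a quantity $x^*$, which has a known prior and is revealed later. There are $N$ agents.

**Effort Level and Cost Type**: Agent $n$ privately knows his type $\theta_n$. Types are independent of each other and of $x^*$. They have distribution function $F$, density $f$, and support $\Theta=[\underline\theta,\bar\theta]$, where $0\le\underline\theta<\bar\theta<\infty$. Effort $q\ge0$ costs $C(q,\theta_n)$ and produces an observation $y_n$ whose law depends only on $x^*$ and $q$. Observations are independent given $x^*$.

**Reporting Observations and Making Payments**: The agents report their types, and each receives a contract with a recommended effort. Each agent then privately chooses his effort and submits a report $\hat y_n$ of his observation. The principal predicts, $x^*$ is revealed, and she pays. Payments may be negative, as COPE's are when the error is large.

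A loss $\ell^{\mathrm A}(x^*,\hat y_n)\ge 0$ is available for scoring reports. At every effort $q$, honest reporting minimizes its expectation, and the minimum is denoted $B^{\mathrm A}(q)$.

**Payoffs**: An agent receives his payment minus his cost. Let $B^{\mathrm P}(\boldsymbol q)\ge0$ be the Bayes risk of the principal's best prediction from observations made with efforts $\boldsymbol q$. Her *loss*, the negative of her payoff, is $B^{\mathrm P}(\boldsymbol q)$ plus the sum of the payments.

### 3.2 Design Objective

An agent *complies* if he reports his type, exerts the recommended effort, and reports his observation honestly.

**Definition 1 (BIC: Bayesian Incentive Compatibility).** A mechanism satisfies BIC if compliance maximizes the expected payoff of every type of every agent when the others comply. A deviating agent may choose his effort after seeing his contract.

**Definition 2 (BIR: Bayesian Individual Rationality).** A mechanism satisfies BIR if every type of every agent has a nonnegative expected payoff when all agents comply.

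A mechanism is *optimal* if it minimizes the principal's expected loss among all mechanisms that satisfy BIC and BIR. Competing mechanisms may randomize, and their payments may depend on $x^*$ and on all reports.

## 4. The COPE Mechanism

COPE is specified by efforts $Q_n(\boldsymbol\theta)\ge0$ and slopes $K_n(\boldsymbol\theta)\ge0$, evaluated at the reported types. When agent $n$ and the other reports are fixed, we write $Q(t)$ and $K(t)$ for their values at his report $t$. He is paid

$$
R=\pi(t)-K(t)\,\ell^{\mathrm A}(x^*,\hat y_n)+S(t), \tag{1}
$$

where, with $C_\theta$ denoting the partial derivative in the type,

$$
\pi(t)=C(Q(t),t)+\int_t^{\bar\theta}C_\theta(Q(z),z)\,dz,\qquad S(t)=K(t)\,B^{\mathrm A}(Q(t)). \tag{2}
$$

The principal uses the Bayes predictor. We describe $Q$ and $K$ first in two examples and then in general.

### 4.1 Two Example Settings

Let $x^*\sim\mathcal N(\mu_0,1/\tau)$ and $y_n\sim\mathcal N(x^*,1/q_n)$, let both losses be squared error, and let the types be uniform. As in the original proofs, the honest report is the posterior mean $(\tau\mu_0+q_ny_n)/(\tau+q_n)$, which determines $y_n$ whenever $q_n>0$. Thus

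$$
B^{\mathrm A}(q)=\frac1{\tau+q},\qquad B^{\mathrm P}(\boldsymbol q)=\frac1{\tau+\sum_nq_n}.
$$

Put $\gamma(t)=2t-\underline\theta$ and $\gamma_n=\gamma(\theta_n)$. If $\underline\theta=0$, we remove the type $0$ from $\Theta$, because COPE prescribes no finite effort for it. No argument below needs $\Theta$ to contain its left endpoint.

#### 4.1.1 Linear Cost Function $C(q,\theta)=\theta q$

The agent with the lowest report wins, with ties broken by a random priority order. A winner with $\gamma(t)^{-1/2}>\tau$ receives

$$
Q(t)=\gamma(t)^{-1/2}-\tau,\qquad K(t)=t/\gamma(t). \tag{3}
$$

In every other case $Q=K=0$, and the payment is zero.

**Theorem 1.** *With linear costs, the mechanism given by (1)–(3) satisfies BIC and BIR and is optimal.*

For a winner with positive effort, (2) evaluates to

$$
\pi(t)=t\gamma(t)^{-1/2}-\tau m+\gamma(m)^{1/2}-\gamma(t)^{1/2}, \tag{4}
$$

where $m$ is the smallest of $\bar\theta$, $(\tau^{-2}+\underline\theta)/2$, and the other agents' reports.

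The main text of Luo et al. (2016) has $\bar\theta$ in place of $m$ and doubles the last two terms. The theorem is false for that expression. For example, if $N=1$ and $\tau<\gamma(\bar\theta)^{-1/2}$, it overpays by $\gamma(\bar\theta)^{1/2}-\gamma(t)^{1/2}$ for the same effort. Step 2 of their proof uses the integral formula (2), as we do.

#### 4.1.2 Quadratic Cost Function $C(q,\theta)=\frac12\theta q^2$

Let $W>\tau$ be the unique solution of $W^3-\tau W^2=\sum_k1/\gamma_k$, and set

$$
Q_n=\frac1{\gamma_nW^2},\qquad K_n=\theta_nQ_n(\tau+Q_n)^2. \tag{5}
$$

**Theorem 2.** *With quadratic costs, the mechanism given by (1), (2), and (5) satisfies BIC and BIR and is optimal.*

#### 4.1.3 Takeaways

The original general theorem assumes that the marginal cost at the recommended effort is nonincreasing in the type. This marginal cost equals $\theta_n$ in the first example. It equals $1/(2W^2)$ in the second when $\underline\theta=0$. Both expressions increase with $\theta_n$, so that theorem does not cover the examples. What the examples share with it is that *a higher reported cost never earns a steeper contract*. This is the only property of the slope, beyond its defining equation, that the proof needs.

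### 4.2 General Setting

#### 4.2.1 Assumptions

**(A1) Cost.** We have $C(q,\theta)=\int_0^qc(e,\theta)\,de$, where $c\ge0$ is continuously differentiable and nondecreasing in $e$. For $e>0$ and $\theta\in\Theta$, both $c$ and $c_\theta$ are positive, and $c_\theta$ is nondecreasing in $\theta$.

**(A2) Types.** The function $F$ is differentiable and log-concave.

**(A3) Risks.** The risk $B^{\mathrm P}$ is finite and continuous. The risk $B^{\mathrm A}$ is differentiable, convex, and nonincreasing.

Luo et al. (2016) also assume that $c$ is strictly increasing in effort, that its mixed derivative is nonnegative, and that the first and second derivatives of $B^{\mathrm P}$ have prescribed signs. We do not need these conditions.

By (A3), the function $b=-(B^{\mathrm A})'$ is nonnegative, continuous, and nonincreasing. By (A2), $f/F$ is nonincreasing. Hence $f>0$ in the interior of the support, and $h=F/f$ is nondecreasing. We extend $h$ to the endpoints by taking limits. If $h(\bar\theta)=\infty$, an agent of type $\bar\theta$ has his effort fixed at zero in the minimizations below.

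#### 4.2.2 Mechanism

Define the virtual cost and the virtual loss by

$$
J(q,\theta)=C(q,\theta)+h(\theta)C_\theta(q,\theta),\qquad G(\boldsymbol q,\boldsymbol\theta)=B^{\mathrm P}(\boldsymbol q)+\sum_nJ(q_n,\theta_n). \tag{6}
$$

The effort rule of COPE is a solution of

$$
\min_{\boldsymbol Q}\ \mathbb E\,G(\boldsymbol Q(\boldsymbol\theta),\boldsymbol\theta)\quad\text{subject to each }Q_n\text{ being nonincreasing in }\theta_n, \tag{7}
$$

where $\boldsymbol Q$ ranges over measurable rules. The slope is

$$
K(t)=\frac{c(Q(t),t)}{b(Q(t))}. \tag{8}
$$

As in the original definition, this presupposes a nonzero denominator. To include (3), we also allow $K(t)=0$ when $Q(t)=0$. In either case, $K(t)b(Q(t))\le c(Q(t),t)$, with equality whenever $Q(t)>0$.

#### 4.2.3 Guarantees

**Theorem 3.** *Assume (A1)–(A3).*

*(a) There is a measurable rule that minimizes $G(\cdot,\boldsymbol\theta)$ for every $\boldsymbol\theta$, and every such rule solves (7).*

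*(b) Let $\boldsymbol Q$ be any solution of (7). If each $K_n$ is nonincreasing in $\theta_n$, then COPE satisfies BIC and BIR and is optimal.*

*(c) In particular, the conclusion of (b) holds for the slopes (8) if, for every agent and all reports of the others,*

$$
t\mapsto c(Q(t),t)\quad\text{is nonincreasing}. \tag{9}
$$

Part (c) is Theorem 3 of Luo et al. (2016), who express (9) as a sign condition on the derivative of this map.

## 5. Conclusions

COPE is truthful because no contract on its menu pays more for a given effort than a fixed schedule of unit prices, and compliance attains the best payoff under that schedule. It is optimal because one family of misreports already forces every feasible mechanism to pay at least the expected virtual cost of the effort it buys. Both arguments belong to the original model, in which payments may be negative. Limited liability can change the form of optimal contracts substantially (Gottlieb and Moreira 2022), and we do not treat it here.

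## Appendix: Full Proofs

Sections A and B check the hypotheses of Theorem 3 in the two examples. Section C proves Theorem 3 and does not depend on them.

In both examples, (A1)–(A3) hold with $h(\theta)=\theta-\underline\theta$ and $b(q)=(\tau+q)^{-2}$. Also, $t/\gamma(t)=1/(2-\underline\theta/t)$ is positive and nonincreasing.

### A. Proof of Theorem 1: Linear Costs

Condition on the priority order. Here $J(q,\theta)=\gamma(\theta)q$, so any total effort is bought most cheaply from the winner. Minimizing $1/(\tau+q)+\gamma(t)q$ over $q\ge0$ gives the effort in (3), or zero when $\gamma(t)^{-1/2}\le\tau$. This rule therefore minimizes $G$ pointwise.

When $Q(t)>0$, formula (8) gives $K(t)=t(\tau+Q(t))^2=t/\gamma(t)$. As $t$ rises, $K$ follows this nonincreasing function until the effort becomes zero, and is zero afterward. Theorem 3(a) and (b) apply. ∎

### B. Proof of Theorem 2: Quadratic Costs

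Here $J(q,\theta)=\frac12\gamma(\theta)q^2$, so $G$ is convex in $\boldsymbol q$. The efforts in (5) satisfy $\tau+\sum_kQ_k=W$ and $\gamma_nQ_n=W^{-2}$. They make the gradient of $G$ vanish, and hence minimize $G$.

The slopes in (5) agree with (8), and

$$
K_n=\frac{\theta_n}{\gamma_n}\Big(\frac{\tau+Q_n}{W}\Big)^2=\frac{\theta_n}{\gamma_n}\Big(1-\frac1{W^3}\sum_{k\ne n}\frac1{\gamma_k}\Big)^2.
$$

Raising $\theta_n$ lowers $W$, because $W^3-\tau W^2$ is increasing for $W>\tau$. The expression in parentheses is therefore positive and nonincreasing in $\theta_n$, and so is $K_n$. Theorem 3(a) and (b) apply. ∎

### C. Proof of Theorem 3: General Setting

**Step 1. Compliance is a best response under COPE**

**Lemma 1.** *If $Q$ and $K$ are nonincreasing, compliance maximizes the agent's expected payoff and makes it nonnegative, whatever types the others report.*

*Proof.* Fix the other reports. Define the cutoff type and the price of the $e$-th unit of effort by

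$$
T(e)=\sup\{z:Q(z)>e\},\qquad p(e)=c(e,T(e)),
$$

with $\sup\emptyset=\underline\theta$. Exchanging the order of integration in (2), where the integrand is nonnegative, gives

$$
\pi(t)=\int_0^{Q(t)}\Big(c(e,t)+\int_t^{T(e)}c_\theta(e,z)\,dz\Big)de=\int_0^{Q(t)}p(e)\,de. \tag{10}
$$

We claim that, for every $t$, the price lies between marginal cost and marginal reward:

$$
\begin{aligned}
c(e,t)\le p(e)\le K(t)b(e)&\qquad\text{if }e<Q(t),\\
c(e,t)\ge p(e)\ge K(t)b(e)&\qquad\text{if }e\ge Q(t).
\end{aligned}\tag{11}
$$

If $e<Q(t)$, then $t\le T(e)$, which gives the left inequality. Every $z\ge t$ with $Q(z)>e$ satisfies

$$
c(e,z)\le c(Q(z),z)=K(z)b(Q(z))\le K(t)b(e).
$$

The supremum of these $z$ is $T(e)$, so continuity of $c$ gives the right inequality.

If $e\ge Q(t)$, then $t\ge T(e)$. Every $z\le t$ with $Q(z)\le e$ satisfies

$$
c(e,z)\ge c(Q(z),z)\ge K(z)b(Q(z))\ge K(t)b(e),
$$

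and the infimum of these $z$ is $T(e)$. This proves (11).

Now let an agent of type $\theta$ report $t$ and exert any effort $q$. His expected score loss is at least $B^{\mathrm A}(q)$, and $K(t)\ge0$. By (1) and (10), his expected payoff is at most

$$
\begin{aligned}
\int_0^{Q(t)}p(e)\,de+\int_{Q(t)}^qK(t)b(e)\,de-C(q,\theta)
&\le\int_0^q\big(p(e)-c(e,\theta)\big)\,de\\
&\le\int_0^{Q(\theta)}\big(p(e)-c(e,\theta)\big)\,de.
\end{aligned}
$$

The first inequality uses the right half of (11), whether $q$ is above or below $Q(t)$. The second uses the left half at $t=\theta$: the integrand is nonnegative below $Q(\theta)$ and nonpositive above it. The last integral is nonnegative and equals $\pi(\theta)-C(Q(\theta),\theta)$, the payoff from compliance. ∎

**Step 2. No feasible mechanism pays less than the virtual cost**

**Lemma 2.** *Consider any mechanism that satisfies BIC and BIR, and let the random variable $q_n$ be the effort it recommends to agent $n$. His expected payment is at least $\mathbb E\,J(q_n,\theta_n)$. Equality holds for the payments (1)–(2) under compliance.*

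*Proof.* Let $U(t)\ge0$ be his expected payoff from compliance when his type is $t$. His expected payment is $\mathbb E\,C(q_n,\theta_n)+\mathbb E\,U(\theta_n)$, so we must show that

$$
\mathbb E\,U(\theta_n)\ge\mathbb E\big[h(\theta_n)C_\theta(q_n,\theta_n)\big]. \tag{12}
$$

A type $s\le t$ can report $t$ and then act exactly as type $t$ would. This earns him the same expected payment, so BIC gives

$$
U(s)-U(t)\ge\mathbb E\big[C(q_n,t)-C(q_n,s)\,\big|\,\theta_n=t\big]\ge0. \tag{13}
$$

In particular, $U$ is monotone and hence measurable. We may assume that $\mathbb E\,U(\theta_n)<\infty$.

For $0<\lambda<1$, put $s_n=F^{-1}(\lambda F(\theta_n))\le\theta_n$. Since $F(\theta_n)$ is uniform on $[0,1]$ and $U\ge0$,

$$
\lambda\,\mathbb E\,U(s_n)=\int_0^\lambda U(F^{-1}(v))\,dv\le\mathbb E\,U(\theta_n).
$$

Subtract $\lambda\,\mathbb E\,U(\theta_n)$ from both sides, apply (13), and divide by $1-\lambda=(F(\theta_n)-F(s_n))/F(\theta_n)$. The result is

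$$
\mathbb E\,U(\theta_n)\ge\lambda\,\mathbb E\left[F(\theta_n)\,\frac{C(q_n,\theta_n)-C(q_n,s_n)}{F(\theta_n)-F(s_n)}\right].
$$

As $\lambda\uparrow1$, we have $s_n\uparrow\theta_n$, and the nonnegative integrand tends almost surely to $h(\theta_n)C_\theta(q_n,\theta_n)$. Fatou's lemma gives (12).

Under (1)–(2), fix the other types. The payoff from compliance is $\int_{\theta_n}^{\bar\theta}C_\theta(Q(z),z)\,dz$. Its mean over $\theta_n$ is $\int_{\underline\theta}^{\bar\theta}F(z)C_\theta(Q(z),z)\,dz$. Since $F=hf$, equality holds in (12). ∎

**Step 3. The constraint in (7) costs nothing**

**Lemma 3.** *A measurable pointwise minimizer $\boldsymbol Q$ of $G$ exists. For every pointwise minimizer, $Q_n$ is nonincreasing in $\theta_n$.*

*Proof.* We have $G(\boldsymbol0,\boldsymbol\theta)=B^{\mathrm P}(\boldsymbol0)$ and $G(\boldsymbol q,\boldsymbol\theta)\ge(q_n-1)c(1,\theta_n)$ for each $n$. The minimization may thus be restricted to the compact box with sides $[0,\,1+B^{\mathrm P}(\boldsymbol0)/c(1,\theta_n)]$. A function that is continuous in $\boldsymbol q$ and measurable in $\boldsymbol\theta$ has a measurable minimizer over any nonempty compact set that depends measurably on $\boldsymbol\theta$ (Aliprantis and Border 2006, Theorem 18.19). This proves existence.

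Fix the other types, and let $\boldsymbol q$ and $\boldsymbol q'$ be minimizers at $\theta_n=s$ and $\theta_n=t>s$, respectively. Adding their two optimality inequalities cancels $B^{\mathrm P}$ and the other agents' terms, leaving

$$
\int_{q_n}^{q'_n}\big(j(e,t)-j(e,s)\big)\,de\le0,\qquad\text{where } j=c+h\,c_\theta.
$$

By (A1) and (A2), the integrand is positive for $e>0$. Hence $q'_n\le q_n$. ∎

**Step 4. COPE minimizes the principal's expected loss**

Lemma 3 proves (a) and shows that the value of (7) is

$$
L=\mathbb E\min_{\boldsymbol q}G(\boldsymbol q,\boldsymbol\theta)\le B^{\mathrm P}(\boldsymbol0)<\infty.
$$

By Lemma 2, any mechanism that satisfies BIC and BIR, with recommended efforts $\boldsymbol q$, has expected loss at least $\mathbb E\,G(\boldsymbol q,\boldsymbol\theta)\ge L$.

Under the hypothesis of (b), Lemma 1 shows that COPE satisfies BIC and BIR. By the equality case of Lemma 2, its expected loss is $\mathbb E\,G(\boldsymbol Q(\boldsymbol\theta),\boldsymbol\theta)=L$. This proves (b).

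Finally, $b(Q(t))$ is nondecreasing in $t$, because $b$ and $Q$ are both nonincreasing. Condition (9) therefore makes the ratio (8) nonincreasing, which proves (c). ∎

## References

Aliprantis, C. D., K. C. Border. 2006. *Infinite Dimensional Analysis*, 3rd ed. Springer.

Bergemann, D., B. Brooks, S. Morris. 2017. First-price auctions with general information structures: Implications for bidding and revenue. *Econometrica* 85(1) 107–143.

Bulow, J., J. Roberts. 1989. The simple economics of optimal auctions. *Journal of Political Economy* 97(5) 1060–1090.

Castro-Pires, H., H. Chade, J. Swinkels. 2024. Disentangling moral hazard and adverse selection. *American Economic Review* 114(1) 1–37.

Goldman, M. B., H. E. Leland, D. S. Sibley. 1984. Optimal nonuniform prices. *Review of Economic Studies* 51(2) 305–319.

Gottlieb, D., H. Moreira. 2022. Simple contracts with adverse selection and moral hazard. *Theoretical Economics* 17(3) 1357–1401.

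Laffont, J.-J., J. Tirole. 1986. Using cost observation to regulate firms. *Journal of Political Economy* 94(3) 614–641.

Laffont, J.-J., J. Tirole. 1987. Auctioning incentive contracts. *Journal of Political Economy* 95(5) 921–937.

Luo, Y., N. B. Shah, J. Huang, J. Walrand. 2016. Parametric prediction from parametric agents. arXiv:1602.07435.

McAfee, R. P., J. McMillan. 1987. Competition for agency contracts. *RAND Journal of Economics* 18(2) 296–307.

Milgrom, P., I. Segal. 2002. Envelope theorems for arbitrary choice sets. *Econometrica* 70(2) 583–601.

Myerson, R. B. 1981. Optimal auction design. *Mathematics of Operations Research* 6(1) 58–73.

Nöldeke, G., L. Samuelson. 2004. Decomposable principal-agent problems. Working paper.

Topkis, D. M. 1978. Minimizing a submodular function on a lattice. *Operations Research* 26(2) 305–321.

Wang, D., R. Wang, X. Xu. 2026. Optimal linear-payment auction design with aftermarket collaboration. arXiv:2604.17923.

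Wilson, R. B. 1993. *Nonlinear Pricing*. Oxford University Press.
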